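\documentclass[]{amsart}
\usepackage[]{amsmath, amsthm, amsfonts}

\newcommand {\C} {{\mathbb C}}
\newcommand {\Q} {{\mathbb Q}}
\newcommand {\R} {{\mathbb R}}
\newcommand {\PP} {{\mathbb P}}
\newcommand {\F} {{\mathcal F}}
\newcommand {\G} {{\mathcal G}}
\newcommand {\ga} {{\mathcal G \mathcal A}}
\newcommand {\Hom} {\operatorname{Hom}}
\newcommand {\Aut} {\operatorname{Aut}}
\newcommand {\ch} {\operatorname{ch}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{Nakano positive bundles which are not geometrically positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This paper is about the algebraic meaning of Nakano's vanishing
theorem. For a line bundle, Kodaira's embedding theorem turns the
curvature hypothesis into ampleness. In higher rank, Arapura
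\cite{A1} introduced the {\em geometrically positive} bundles, which
satisfy Kodaira's vanishing theorem for reasons coming from algebraic
geometry, and he asked for an intrinsic criterion to recognize them.
The obvious candidates are Nakano positivity, and the validity of the
vanishing theorem itself on every variety mapping to the base. We will
see that neither is sufficient.

The main result (theorem \ref{thm:main}) is that every projective
variety of dimension at least two has a generically finite cover which
carries an irreducible family of rank two bundles with the following
two properties. One member is both Nakano positive and geometrically
positive. The members in a certain nonempty open set, for the classical
topology, have no Griffiths semipositive metric, not even a singular
one. This has three consequences.
\begin{enumerate}
\item An automorphism of $\C$ can carry a Nakano positive bundle to a
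bundle which is not Griffiths semipositive. So {\em no algebraic
condition lies between Nakano positivity and Griffiths semipositivity}
(corollary \ref{cor:conj}).
\item A Nakano positive bundle need not be geometrically positive, and
geometric positivity can be lost under a very general deformation.
So in general it cannot be characterized by numerical conditions,
stability, or a countable list of vanishing conditions (corollaries
\ref{cor:notgp} and \ref{cor:nocrit}). On projective space, by contrast,
there is a simple criterion (example \ref{ex:pn}).
\item Two bundles can satisfy Kodaira's vanishing theorem on all finite
covers, while their tensor product violates it (corollary
\ref{cor:tensor}).
\end{enumerate}

The closest earlier work is the recent disproof, by Du and Xie
\cite{DX} and by OpenAI \cite{OA}, of Griffiths' conjecture \cite{G1}
that ample bundles are Griffiths positive. Since ampleness is an
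algebraic condition implied by Nakano positivity, (1) contains the
failure of that conjecture. It also shows that the conjecture stays
false if ampleness is replaced by any stronger condition of this kind.
The strategy of placing a good bundle and an open set of bad ones in
one irreducible moduli space is due to Du and Xie. Our obstruction is
close to the one which Liu and Wan \cite{LW} found for deformations of
sums of line bundles, and a compactness argument like the one in lemma
\ref{lemma:psh} appears in \cite{OA}. What is new is the good bundle.
It must be Nakano positive, and yet, to match the bad one, its second
Chern character must be negative. On an abelian surface this is ruled
out by Riemann-Roch. We start instead with a Hodge bundle on a ball
quotient, and increase its discriminant by elementary modifications,
which turn out to preserve both kinds of positivity.

All varieties are defined over $\C$. The first section gives some
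tests for geometric acyclicity, and the second treats elementary
modifications. The family is constructed in the third section, and the
corollaries are drawn in the fourth. The one curvature computation is
left to the appendix.

%%%%%%%%%%
\section{Tests for Geometric Acyclicity}

We recall the definitions from \cite{A1}. The classes $\ga(X)$ of
{\em geometrically acyclic} sheaves on projective varieties $X$ are the
smallest ones which are closed under extensions, direct summands and
direct images, and which contain $f_*\omega_Y\otimes L$ whenever $L$ is
an ample line bundle and $f:Y\to X$ is a morphism from a smooth
projective variety. By \cite[thm 1]{A1}, these sheaves have no higher
direct images under any morphism of projective varieties. A vector
bundle $E$ is {\em geometrically semipositive} if tensoring by $E$
preserves $\ga(X)$. It is {\em geometrically positive} if in addition
$f_*\omega_Y\otimes E\in\ga(X)$ for all surjective $f$ as above.

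By an {\em adjoint sheaf} on $X$ we will mean a sheaf
$f_*(\omega_Y\otimes M)$, where $f:Y\to X$ is any morphism from a smooth
projective variety and $M$ is a semiample line bundle.

\begin{lemma}\label{lemma:adjoint}
Every sheaf in $\ga(X)$ is obtained from adjoint sheaves on $X$ by
forming extensions and direct summands.
\end{lemma}

\begin{proof}
We prove this for $g_*\F$, for all $g:X'\to X$ and $\F\in\ga(X')$, by
induction on the construction of $\F$. If $\F=f_*\omega_Y\otimes L$,
then $g_*\F=(gf)_*(\omega_Y\otimes f^*L)$ is adjoint. Summands and
direct images cause no difficulty, and $g_*$ preserves extensions
because $R^1g_*$ vanishes on $\ga(X')$.
\end{proof}

Let us call $E$ a {\em Kodaira bundle} if $H^i(X,\G\otimes E)=0$ for all
$i>0$ and all adjoint sheaves $\G$. The same then holds for all
$\G\in\ga(X)$. Also $H^i(Y,\omega_Y\otimes f^*E)=0$ for $i>0$ whenever
$f:Y\to X$ is finite and $Y$ is smooth.

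\begin{lemma}\label{lemma:ohsawa}
A Nakano positive bundle $E$ on a smooth projective variety is a Kodaira
bundle.
\end{lemma}

\begin{proof}
Ohsawa's theorem \cite[3.1]{Oh} says that
$H^i(X,f_*(\omega_Y\otimes E'))=0$ for $i>0$, if the curvature of a
Hermitian bundle $E'$ on $Y$ dominates the pullback of a K\"ahler form
of $X$ in the sense of Nakano. Apply this to $E'=f^*E\otimes M$.
\end{proof}

Let $E$ be a vector bundle on a smooth projective variety $X$. A
{\em psh form} for $E$ is a positive semidefinite Hermitian form $\eta$
on $E^*$, with $L^1$ coefficients and not almost everywhere zero, such
that $\eta(\xi)=\eta(\xi,\xi)$ is (almost everywhere equal to) a
plurisubharmonic function for every local holomorphic section $\xi$ of
$E^*$. The dual of a Griffiths semipositive metric, smooth or singular,
is an example.

\begin{lemma}\label{lemma:psh}
Let $X$ be a smooth projective variety.
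\begin{enumerate}
\item If $\Hom(\G,\omega_X\otimes E)\not=0$ for some adjoint or
geometrically acyclic sheaf $\G$, then $E$ has a psh form.
\item An extension of two line bundles, neither of which is
pseudoeffective, has no psh form.
\item In a family of vector bundles $E_t$ on $X$ over a smooth base, the
set of $t$ for which $E_t$ has a psh form is closed in the classical
topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By lemma \ref{lemma:adjoint}, we can assume that
$\G=f_*(\omega_Y\otimes M)$. Then $f$ is surjective, since $\G$ is not a
torsion sheaf. By \cite{PT} or \cite[21.1]{HPS}, the torsion free sheaf
$\G'=f_*(\omega_{Y/X}\otimes M)$ has a singular Hermitian metric of
semipositive curvature. This means that, where $\G'$ is locally free,
the dual norm is finite and definite almost everywhere, and the
logarithm of the norm of a holomorphic section of $\G'^*$ is
plurisubharmonic. Pull the squared norm back by the nonzero map
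$E^*\to\G'^*$. This is a psh form, because plurisubharmonic functions
extend across analytic sets of codimension two.

(2) Suppose first that $\eta$ is a psh form for a line bundle $L$, and
let $\xi$ be a local generator of $L^{-1}$. Then
$|e^{\phi}|^2\eta(\xi)$ is plurisubharmonic for all holomorphic $\phi$.
Hence so is $\log\eta(\xi)$, and $L$ is pseudoeffective. Now let $\eta$
be a psh form for an extension $0\to L_1\to E\to L_2\to 0$. If $L_2$ is
not pseudoeffective, $\eta$ must vanish on $L_2^{-1}\subset E^*$. By the
Cauchy-Schwarz inequality, it descends to a psh form for $L_1$.

(3) Let $t_j\to t$, and let $\eta_j$ be a psh form for $E_{t_j}$. Fix a
smooth metric on the family and a volume form on $X$, and normalize so
that $\int_X \operatorname{tr}\eta_j=1$. Cover $X$ by finitely many
balls over which the dual family has a holomorphic frame $\xi_a$ for
parameters near $t$. The values of $\eta_j$ on $\xi_a$, $\xi_a+\xi_b$
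and $\xi_a+i\xi_b$ are nonnegative plurisubharmonic functions, bounded
in $L^1$. So a subsequence converges in $L^1_{loc}$. By polarization,
the coefficients of $\eta_j$ converge to those of a semidefinite form
$\eta$ on $E_t^*$ with $\int_X\operatorname{tr}\eta=1$. For holomorphic
$\phi_a$, the function $\eta(\sum\phi_a\xi_a)$ is an $L^1_{loc}$ limit
of plurisubharmonic functions. Therefore $\eta$ is a psh form.
\end{proof}

We also need a way of producing geometrically positive bundles. Say that
a vector bundle $E$ on a projective variety $X$ is {\em admissible} if
$f_*\omega_Y\otimes E\in\ga(X)$ for every morphism $f$ from a smooth
projective variety $Y$. Ample line bundles are admissible. Say that $E$
is {\em universally semipositive} if $g^*E\otimes L$ is admissible for
every morphism of projective varieties $g:X'\to X$ and every ample line
bundle $L$ on $X'$. This property is stable under pullback. It implies
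that $\F\otimes g^*E\in\ga(X')$ for all $\F\in\ga(X')$, by the projection
formula and induction on the construction of $\F$. In particular $E$ is
geometrically semipositive, and its product with an ample line bundle is
geometrically positive.

\begin{lemma}\label{lemma:coker}
Let $0\to A\to B\to C\to 0$ be an exact sequence of vector bundles, with
$A$ admissible. Then $B$ is admissible if and only if $C$ is.
\end{lemma}

\begin{proof}
Since $\ga(X)$ is closed under extensions, we need only treat the case
where $B$ is admissible. Given $f:Y\to X$, set $\G=f_*\omega_Y$. Let $D$
be a general member of a sufficiently ample linear system. Then
$H^1(C^*\otimes A(D))=0$, the divisor $Y_D=f^*D$ is smooth or empty, and
$D$ contains no associated point of $\G$ or $R^1f_*\omega_Y$. The
adjunction sequence gives $\G(D)|_D\cong f_*\omega_{Y_D}$. The pushout of
our extension along $A\to A(D)$ splits, so there is an exact sequence
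$$0\to B\to A(D)\oplus C\to A(D)|_D\to 0.$$
It remains exact after tensoring by $\G$. Thus $\G\otimes C$ is a summand
of an extension of $f_*\omega_{Y_D}\otimes A$ by $\G\otimes B$, and both
of these lie in $\ga(X)$.
\end{proof}

This is already enough to solve Arapura's problem on projective space.
The condition should be compared with his description of $F$-ample
bundles on $\PP^n$ in \cite{A2}. The example is not needed later.

\begin{ex}\label{ex:pn}
A vector bundle $E$ on $\PP^n$ is geometrically semipositive if and only
if $H^i(E(-j))=0$ for all $i>0$ and $1\le j\le n$.
\end{ex}

\begin{proof}
The condition is necessary because $O(-j)=\omega_{\PP^n}(n+1-j)$. Assume
it, and let $f:Y\to X'$, $g:X'\to\PP^n$ and an ample $L$ on $X'$ be
given. Let $\mu:\PP^n\to\PP^n$ raise the coordinates to the $m$th power.
For $1\le i\le n$, the bundle $\mu_*O(-i)$ is a sum of bundles $O(-j)$
with $1\le j\le n$. So $\mu^*E$ is $0$-regular, and it has a finite
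resolution by sums of $O,O(-1),\ldots,O(-n)$. Let $p:X''\to X'$ be a
component of the base change of $\mu$; it is finite and surjective. If
$m\gg0$, then $p^*L(-j)$ is ample for $0\le j\le n$. Therefore
$p^*(g^*E\otimes L)$ is admissible by lemma \ref{lemma:coker}. Let $Y''$
be a resolution of a component of $Y\times_{X'}X''$ which dominates $Y$.
The trace exhibits $\omega_Y$ as a summand of the direct image of
$\omega_{Y''}$. Hence $f_*\omega_Y\otimes g^*E\otimes L\in\ga(X')$.
\end{proof}

%%%%%%%%%%%%%%
\section{Elementary Modifications}

In this section $X$ is a smooth projective surface, and $C\subset X$ is
a smooth curve, possibly disconnected. Let $E$ be a vector bundle, and
$M\subset E$ an invertible subsheaf which is a subbundle near $C$. The
subsheaf $V=E+M(C)$ of $E(C)$ is locally free, and there are exact
sequences
\begin{gather}
0\to E\to V\to M(C)|_C\to 0,\label{eq:mod1}\\
0\to M\to E\oplus M(C)\to V\to 0.\label{eq:mod2}
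\end{gather}

Given a $\Q$-divisor class $\alpha$, we say that $E\langle\alpha\rangle$
is Nakano positive if $\Theta(h)+\theta\otimes id$ is Nakano positive for
some Hermitian metric $h$ on $E$ and some closed real $(1,1)$-form
$\theta$ representing $\alpha$. Here $\Theta$ is $i$ times the Chern
curvature, and classes are normalized so that the form $\Theta$ of a
line bundle represents its class. We say that $E$ is {\em Nakano nef} if
this holds for every ample $\alpha$.

\begin{lemma}\label{lemma:glue}
Suppose that every component $C'$ of $C$ satisfies $C'^2\ge0$ and
$(M+\alpha)\cdot C'>0$. If $E\langle\alpha\rangle$ is Nakano positive,
then so is $V\langle\alpha\rangle$.
\end{lemma}

The proof is given in the appendix.

\begin{lemma}\label{lemma:fibres}
Suppose that $C$ is a sum of distinct smooth fibres of a morphism
$\phi:X\to\PP^1$. Suppose also that $M|_C\cong M'|_C$, where $M'$ is a
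line bundle on $X$ of degree zero on every curve contracted by $\phi$.
Then $\ch_2(V)=\ch_2(E)$. If $E$ is Nakano nef and universally
semipositive, then so is $V$.
\end{lemma}

\begin{proof}
By (\ref{eq:mod1}), $\ch_2(V)-\ch_2(E)=M\cdot C+C^2/2=0$. Lemma
\ref{lemma:glue} shows that $V$ is Nakano nef.

Let $g:X'\to X$ and an ample $L$ on $X'$ be given. Then
$L\otimes g^*M'$ is ample on the fibres of $\phi\circ g$. So if
$N=M'(bC)$ with $b\gg0$, both $L\otimes g^*N$ and $L\otimes g^*(N(C))$
are ample. As $O_C(C)$ is trivial, we have $V/E\cong N(C)|_C$. The fibre
product $B$ of $V$ and $N(C)$ over this sheaf fits into exact sequences
of vector bundles
$$0\to E\to B\to N(C)\to 0,\qquad 0\to N\to B\to V\to 0.$$
Two applications of lemma \ref{lemma:coker} show that $g^*V\otimes L$ is
admissible.
\end{proof}

%%%%%%%%%%%%%%
\section{The Family}

\begin{thm}\label{thm:surface}
There is a smooth projective surface, and a family of rank two bundles on
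it over a smooth irreducible base, which contains both
\begin{enumerate}
\item a bundle $V$ which is Nakano nef and universally semipositive, and
\item an extension $W$ of two line bundles, neither of which is
pseudoeffective.
\end{enumerate}
\end{thm}

Two lemmas are needed for the proof. We use the same symbol for a bundle
or divisor and for its pullbacks.

\begin{lemma}\label{lemma:hodge}
There is a smooth projective surface $S$ with a Nakano semipositive and
universally semipositive bundle $E$ of rank two, such that $\ell=c_1(E)$
is ample and $c_2(E)=\ell^2$. If $X$ is a smooth projective surface
mapping onto $S$, then any invertible subsheaf $M\subset E$ on $X$
satisfies $M\cdot\ell\le0$.
\end{lemma}

\begin{proof}
Let $K$ be a CM field of degree at least four. Choose a Hermitian form on
$K^3$ which has signature $(2,1)$ at one archimedean place and is definite
at the others. A sufficiently small congruence subgroup of its unitary
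group acts freely on the two dimensional ball, with projective quotient
$S$. This carries a polarized abelian scheme $\pi:\mathcal A\to S$, of
relative dimension $g$ say, with multiplication by an order in $K$
\cite{Sh}. For one of the two embeddings of $K$ at the indefinite place,
the eigenspace in the first de Rham cohomology is a flat bundle
$\mathcal H$ of rank three whose Hodge subbundle $E$ has rank two. The
Kodaira-Spencer map is an isomorphism $T_S\cong E^*\otimes(\mathcal H/E)$.
Since $\mathcal H$ has trivial rational Chern classes, we find that
$$c_1(\mathcal H/E)=-\ell,\qquad c_2(E)=\ell^2,\qquad K_S=3\ell$$
numerically. Hence $\ell$ is ample.

The bundle $E$ is an orthogonal summand of $\pi_*\Omega^1_{\mathcal A/S}$.
By Griffiths' formula \cite{G2}, the curvature form of its Hodge metric
takes the value $|\sum_j\kappa(\partial_j)e_j|^2$ on
$\sum_j\partial_j\otimes e_j$, where $\kappa$ is the Kodaira-Spencer map.
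So $E$ is Nakano semipositive.

Duality and the polarization give
$\pi_*\Omega^1_{\mathcal A/S}\cong R^{g-1}\pi_*\omega_{\mathcal A/S}$,
compatibly with base change. So for any smooth projective $Y$ mapping to
$S$, the sheaf $\omega_Y\otimes E$ is a summand of
$R^{g-1}\pi_*\omega_{\mathcal A\times_SY}$. By \cite[2.24]{Ko}, this is
in turn a summand of $q_*\omega_Z$ for some morphism $q:Z\to Y$ with $Z$
smooth and projective. Universal semipositivity follows by taking direct
images.

Finally let $\xi$ be the class of $O(1)$ on
$\PP(E)=\mathbf{Proj}(S^\bullet E)$ over $X$. It is nef, and $\xi-M$ is
effective. Therefore
$0\le\xi^2(\xi-M)=\ell^2-c_2(E)-M\cdot\ell=-M\cdot\ell$.
\end{proof}

\begin{lemma}\label{lemma:data}
There is a smooth projective surface $X$ mapping onto $S$, with two
morphisms $\phi_i:X\to\PP^1$ whose fibres $F_i$ satisfy
$F_1\cdot F_2>0$, and with the following additional data.
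\begin{enumerate}
\item Distinct line subbundles $M_1,M_2\subset E$, and divisors $\Phi_i$
supported on fibres of $\phi_i$, such that $M_i(\Phi_i)$ has degree zero
on every curve contracted by $\phi_i$.
\item Divisors $D_1,D_2$ with $O(D_1+D_2)=\det E$, $D_1\cdot D_2=c_2(E)$
and $D_i\cdot F_i=0$, such that $\lambda F_i+D_i$ is not pseudoeffective
for any $\lambda$.
\item An ample divisor $H$ with $H\cdot F_1=H\cdot F_2$,
$2H\cdot M_i<H\cdot\ell$ and $H\cdot D_1<H\cdot D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the last lemma, $E$ is stable with respect to $\ell$. By the theorem
of Mehta and Ramanathan \cite[7.2.1]{HL}, we can choose $k\ge3$ so that
$k\ell$ is very ample and $E$ is semistable on a general curve in
$|k\ell|$. Having positive degree, $E$ is then ample on such a curve
\cite{Ha}. Choose two general pencils in $|k\ell|$. Their members have
at most one node. They are therefore irreducible, because for a
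decomposition $C'+C''$ the Hodge index theorem would give
$$C'\cdot C''\ge(\ell\cdot C')(\ell\cdot C'')/\ell^2\ge k-1\ge 2.$$
Let $S'$ be the blow up of $S$ at the two disjoint sets of base points,
with exceptional divisors $B_1,B_2$. The pencils define morphisms
$\phi_i:S'\to\PP^1$ with fibres $F_i=k\ell-B_i$.

Choose distinct components $b_i,b_i'$ of $B_i$, let
$\Gamma=b_1-b_1'+b_2-b_2'$, and define $\Q$-divisors
$$D_1=\frac{F_1+B_2+\Gamma}{2k},\qquad
D_2=\ell-D_1\equiv\frac{F_2+B_1-\Gamma}{2k}.$$
Then $D_i\cdot F_i=0$ and $D_i^2=-\ell^2/4-1/k^2$. Hence
\begin{equation}\label{eq:slack}
D_1\cdot D_2=\frac34\ell^2+\frac1{k^2}\le\ell^2=c_2(E).
\end{equation}
By the Zariski decomposition and the Hodge index theorem, a
pseudoeffective class of degree zero on $F_i$ is numerically a
combination of components of fibres of $\phi_i$. These components are the
strict transforms of the members of the $i$th pencil and the exceptional
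curves of the other pencil. All of them are orthogonal to $b_i-b_i'$. But
$(\lambda F_i+D_i)\cdot(b_i-b_i')=\pm1/k$. So $\lambda F_i+D_i$ is not
pseudoeffective.

Over the generic fibre of $\phi_i$, the class $\xi$ is ample on the ruled
surface $\PP(E)$. Choose an irreducible curve in a multiple of $\xi$, and
let $Y_i$ be its closure in $\PP(E)$ over $S'$. We can take
$Y_1\not=Y_2$. The kernel of $E\to O(1)$ has degree zero on this curve,
because $\xi\cdot(\ell-\xi)=0$ on the ruled surface. Let $X$ be a smooth
projective surface which maps onto both $Y_i$ compatibly with the
projections to $S'$. The pullbacks of the kernels are distinct line
subbundles $M_i\subset E$ with $M_i\cdot F_i=0$. Zariski's lemma, applied
to the Stein factorization of $\phi_i$, gives $\Q$-divisors $\Phi_i$ as
in (1).

After passing to a further generically finite cover, obtained by
extracting roots of local equations, we can assume that the $\Phi_i$ and
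$D_i$ are integral. By (\ref{eq:slack}), $c_2(E)-D_1\cdot D_2$ is now a
nonnegative integer. Blow up this number of points, with total
exceptional divisor $P$, and replace $D_1,D_2$ by $D_1+P,D_2-P$. Then
$D_1\cdot D_2=c_2(E)$. The classes $\lambda F_i+D_i$ are still not
pseudoeffective, as one sees by pushing them forward to $S'$. This gives
(1) and (2).

The hyperplane orthogonal to $F_1-F_2$ contains ample classes: add a
suitable multiple of $F_1$ or $F_2$ to any ample class. It also contains
the nef class $\ell$, and $2\ell\cdot M_i\le0<\ell^2$ by lemma
\ref{lemma:hodge}. So the first two conditions in (3) hold for a nonempty
open set of ample classes in this hyperplane. Pairing with $b_1-b_1'$
shows that $D_1-D_2$ is not numerically a multiple of $F_1-F_2$. We can
therefore also arrange $H\cdot D_1\not=H\cdot D_2$, and we exchange the
indices if necessary.
\end{proof}

\begin{proof}[Proof of theorem]
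Fix the data of lemma \ref{lemma:data}, and let $\lambda$ be a large even
integer. Implied constants will not depend on $\lambda$. Set
$d=H\cdot F_i$ and $Q_i=E/M_i$. Let $R$ be the divisor along which
$M_1\oplus M_2\to E$ drops rank.

Let $C_i$ be a sum of $\lambda$ general fibres of $\phi_i$, so that
$C_i\cap R$ is finite and $C_1\cap C_2\cap R$ is empty. Then $M_2$ is a
subbundle of $E+M_1(C_1)$ near $C_2$. Define
$$V=E+M_1(C_1)+M_2(C_2).$$
Applying lemma \ref{lemma:fibres} twice, we see that $V$ is Nakano nef
and universally semipositive, and that
$$\det V=(\det E)(\lambda F_1+\lambda F_2),\qquad \ch_2(V)=\ch_2(E).$$

We claim that $V$ is slope stable with respect to $H$. Its slope is
$\mu=H\cdot\ell/2+\lambda d$. The natural maps $V\to Q_1(C_2)$ and
$V\to Q_2(C_1)$ are surjective off a finite set. So their kernels are
line bundles of degree $H\cdot M_i+\lambda d<\mu$. If an invertible
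subsheaf $N\subset V$ lies in neither kernel, then the classes
$$Z_1=Q_1+\lambda F_2-N,\qquad Z_2=Q_2+\lambda F_1-N$$
are both effective. Choose $\epsilon>0$ so that $H-\epsilon F_1$ is
ample. Then
$$H\cdot Z_1\ge\epsilon F_1\cdot Z_1\ge\epsilon F_1\cdot(Z_1-Z_2)
=\epsilon\lambda F_1\cdot F_2+O(1).$$
Therefore
$H\cdot N\le\lambda d-\epsilon\lambda F_1\cdot F_2+O(1)<\mu$, which proves
the claim.

Now set $L_i=O(\lambda F_i+D_i)$, and let $W$ be a general extension
$$0\to L_1\to W\to L_2\to 0.$$
Neither $L_i$ is pseudoeffective. We have $\det W=\det V$, and
$$2\ch_2(W)=D_1^2+D_2^2=\ell^2-2c_2(E)=2\ch_2(V).$$

We claim that $W$ is stable as well. Write $L=L_1\otimes L_2^{-1}$. Since
$H\cdot L_1<\mu$, an invertible subsheaf of degree at least $\mu$ maps
nontrivially to $L_2$. So it has the form $L_2(-Z)$ with $Z\ge0$ and
$2H\cdot Z\le H\cdot(D_2-D_1)$. The extension class then lies in the
kernel of $H^1(L)\to H^1(L(Z))$, which is a quotient of $H^0(L(Z)|_Z)$.
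These divisors $Z$ form a bounded family which does not depend on
$\lambda$, and $L$ has degree $O(\lambda)$ on their components. Hence the
classes of the extensions which are not stable lie in a set of dimension
$O(\lambda)$. On the other hand, Riemann-Roch gives
$$h^1(L)\ge-\chi(L)=\lambda^2F_1\cdot F_2+O(\lambda).$$
This proves the claim.

Twist $V$ and $W$ by $-\frac{\lambda}{2}(F_1+F_2)$. We obtain two stable
bundles with the fixed determinant $\det E$ and the same second Chern
class. This class tends to infinity with $\lambda$, because the
discriminant $4c_2-c_1^2$ equals $c_1(V)^2-4\ch_2(E)$. By the theorem of
Gieseker and Li \cite{GL}, \cite[9.4.3]{HL}, the moduli space of slope
stable rank two bundles, with fixed determinant on a fixed polarized
surface, is irreducible once $c_2$ is large. It is the quotient of a
locally closed subscheme of a Quot scheme by a free action of a
projective linear group, so this subscheme is irreducible too. Pull the
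universal bundle back to a resolution of it, and undo the twist.
\end{proof}

If $X$ is defined over a subfield $k\subset\C$, then any
$\sigma\in\Aut(\C/k)$ acts on $X$ as an abstract scheme, and carries a
sheaf $\F$ to its {\em conjugate} $\F^\sigma$ on the same variety.
Conjugation preserves the dimensions of cohomology groups, and it
preserves the classes of adjoint and of geometrically acyclic sheaves.

\begin{thm}\label{thm:main}
Let $Z$ be a projective variety of dimension at least two. There is a
smooth projective variety $X$ with a generically finite map onto $Z$, and
a family of rank two bundles $V_t$ on $X$ over a smooth irreducible
variety $T$, with the following properties.
\begin{enumerate}
\item For some $t_0$, the bundle $V_{t_0}$ is geometrically positive, and
$V_t$ is Nakano positive for all $t$ in a classical neighbourhood of
$t_0$.
\item For some $t_1$, the bundle $V_{t_1}$ is an extension of two line
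bundles which are not pseudoeffective, and $V_t$ has no psh form for any
$t$ in a classical neighbourhood of $t_1$.
\item Any two very general members are conjugate. A very general $V_t$ is
a Kodaira bundle, and $\Hom(\G,\omega_X\otimes V_t)=0$ for every adjoint
or geometrically acyclic sheaf $\G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X_0$ be the surface of theorem \ref{thm:surface}, let $T$ be the
base of the family, and let $L_1,L_2$ be the two line bundles. The field
$\C(X_0)$ is finite over a field $\C(x,y)$, and $\C(x,y)$ embeds in
$\C(Z)$. Taking a compositum, we get a smooth projective $X_1$ which is
generically finite over $Z$ and maps onto $X_0$. The $L_i$ are not
pseudoeffective on $X_1$. Let $A$ be ample on $X_1$, and choose $m$ so
that neither $L_i+A/m$ is pseudoeffective. By \cite{BG}, there is a smooth
finite cover $X\to X_1$ on which $A$ has an $m$th root $N$. Pull the
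family back to $X$ and tensor it by the ample line bundle $N$. Let
$V_{t_0}=V\otimes N$ and $V_{t_1}=W\otimes N$.

The bundle $V_{t_0}$ is geometrically positive because $V$ is universally
semipositive. Choose an ample class $\alpha$ on $X_0$ so small that
$N-\alpha$ is ample on $X$. The pullback of $V\langle\alpha\rangle$ is
Nakano semipositive, so $V_{t_0}$ is Nakano positive. Extending its metric
smoothly to the family gives (1). Statement (2) follows from parts (2)
and (3) of lemma \ref{lemma:psh}.

Let $k\subset\C$ be a countable algebraically closed field over which
$X$, $T$ and the family are defined. We take ``very general'' to mean
lying on no proper subvariety of $T$ defined over $k$. Such points are
dense in the classical topology, and they form a single orbit under
$\Aut(\C/k)$. So the corresponding bundles are conjugate. One of them is
Nakano positive by (1), and hence all of them are Kodaira bundles by lemma
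\ref{lemma:ohsawa}. One of them has no psh form by (2), and hence all of
them have the last property by lemma \ref{lemma:psh}(1).
\end{proof}

%%%%%%%%%%%%%%%%
\section{Corollaries of Theorem \ref{thm:main}}

Let $X$ be as in the theorem. From now on $V$ denotes $V_t$ for a very
general $t$ near $t_0$. Thus $V$ is a Nakano positive bundle of rank two.
The first two corollaries are immediate.

\begin{cor}\label{cor:conj}
Some conjugate of $V$ has no Griffiths semipositive metric, smooth or
singular. Consequently, in each dimension $n\ge2$, no property of vector
bundles on smooth projective $n$-folds which is invariant under
$\Aut(\C)$ can be both necessary for Nakano positivity and sufficient for
Griffiths semipositivity.
\end{cor}

Neither the rank nor the dimension can be lowered. For line bundles, and
for bundles on curves \cite{U}, Nakano positivity is the same as
ampleness.

\begin{cor}\label{cor:notgp}
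The bundle $V$ is not geometrically positive. In fact, no geometrically
acyclic sheaf has a nonzero map to $\omega_X\otimes V$. If $Y$ is smooth
and projective, $f:Y\to X$ is any morphism and $M$ is semiample, then
$$\Hom(f_*(\omega_{Y/X}\otimes M),V)=0.$$
\end{cor}

The direct images in this formula include, for smooth $f$, the Nakano
semipositive bundles constructed by Berndtsson \cite{B} from projective
families with semiample twists. So $V$ is not a quotient of any iterated
extension of such bundles.

\begin{cor}\label{cor:nocrit}
Geometric positivity on $X$ is not equivalent to the property of being a
Kodaira bundle. Nor is it equivalent to any property which passes from one
member of an irreducible family to the very general member.
\end{cor}

\begin{proof}
The bundle $V_{t_0}$ is geometrically positive. The very general $V_t$ is
a Kodaira bundle which is not.
\end{proof}

The second statement applies to any countable conjunction of the following
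conditions: conditions on rational Chern classes, stability or
semistability, ampleness or nefness of twisted Schur-Weyl powers, and the
vanishing of a cohomology group of such a power tensored with a fixed
coherent sheaf. In this sense Arapura's problem has a negative answer, and
example \ref{ex:pn} does not extend to covers of $\PP^n$.

Nakano positive bundles are closed under tensor products, and so are
geometrically positive ones. One might hope to enlarge both classes by
taking all Kodaira bundles. But this class is not closed under tensor
products.

\begin{cor}\label{cor:tensor}
Suppose that $X$ is a surface. Then there is a Nakano positive bundle $E$
on $X$, and a conjugate $V^\sigma$ of $V$, such that
$$H^1(X,\omega_X\otimes V^\sigma\otimes E)\not=0.$$
Both $V^\sigma$ and $E$ are Kodaira bundles.
\end{cor}

\begin{proof}
Write $W=V_{t_1}$ as an extension $0\to L_1\to W\to L_2\to0$, where the
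$L_i$ are not pseudoeffective. There is an ample class on which $L_i$ has
negative degree. Let $C_i$ be a smooth curve in a large multiple of it.
Embed $L_i^{-1}$ as a subbundle in a direct sum $B_i$ of sufficiently
ample line bundles. Then $E_i=B_i+L_i^{-1}(C_i)$ is Nakano positive by
lemma \ref{lemma:glue}. By (\ref{eq:mod2}), it is the quotient of
$A_i=B_i\oplus L_i^{-1}(C_i)$ by $L_i^{-1}$. Set $A=A_1\oplus A_2$. By
Serre's theorem, we can assume that $L_j\otimes A$ and
$\omega_X\otimes L_j\otimes A$ have no higher cohomology for $j=1,2$.

Since $H^1(L_1\otimes A_2)=0$, the inclusion $L_2^{-1}\to A_2$ extends to
$W^*$. Together with $W^*\to L_1^{-1}\to A_1$, this makes $W^*$ a
subbundle of $A$. The quotient is an extension of $E_1$ by $E_2$. It is
Nakano positive, because scaling the extension class makes it a small
deformation of $E_1\oplus E_2$. As $W\otimes A$ has no higher cohomology,
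the embedding deforms to exact sequences of vector bundles
$$0\to V_t^*\to A\to E_t\to0$$
for $t$ near $t_1$. For such $t$, the bundle $E_t$ is still Nakano
positive and $H^2(\omega_X\otimes V_t\otimes A)=0$. Therefore
$H^1(\omega_X\otimes V_t\otimes E_t)$ surjects onto
$$H^2(\omega_X\otimes V_t\otimes V_t^*)\cong\Hom(V_t,V_t)^*\not=0.$$
Now take $t$ very general and $E=E_t$.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{Appendix: Gluing Nakano Positive Metrics}

We prove lemma \ref{lemma:glue}. The idea is to deform the metric on $E$
slowly, over a long neck around $C$, to one for which $M$ is very short,
and then to cap it off. The curvature lost in the normal direction has
small total mass, and a scalar factor restores it.

Fix a K\"ahler metric on $X$. We regard curvatures as Hermitian forms on
tensors $v\in T_X\otimes E$, and we write
$\Theta_\theta(h)=\Theta(h)+\theta\otimes id$. Norms are taken in the
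bundle metric under discussion. A bound ``along $C$'' refers to
$v\in T_C\otimes E$. For a $(1,0)$-form $\gamma$, the form
$i\gamma\wedge\bar\gamma\otimes id$ takes the value $|\gamma(v)|^2$, where
$\gamma(v)\in E$ is the contraction.

Since the components of $C$ have nonnegative self intersection, $O(C)$ has
a metric whose curvature $\tau$ is nonnegative along $C$. Let $s$ be the
canonical section of $O(C)$, and set
$$u=\log|s|^2,\qquad\gamma=\partial u,\qquad
\nu(v)=|D's(v)|^2=e^u|\gamma(v)|^2.$$
We have $i\partial\bar\partial u=-\tau$ off $C$. The form $\nu$ is smooth,
and at points of $C$ its kernel is $T_C\otimes E$.

Choose $h$, $\theta$ and $c>0$ with $\Theta_\theta(h)\ge5c|v|^2$ on $X$.
After decreasing $c$, the hypothesis on degrees gives a metric $h_M$ on
$M$ with $\Theta_\theta(h_M)\ge5c|v|^2$ along $C$. On a curve, lower
bounds for the curvature pass to quotients. So the quotient metric $h_Q$
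on $Q=E/M$ satisfies the same bound along $C$. We will use the following
consequence of compactness.
\begin{itemize}
\item[$(*)$] If a compact family of continuous Hermitian forms is at least
$4c|v|^2$ along $C$, then for some $K$ it is at least
$3c|v|^2-K\nu(v)$ on a neighbourhood of $C$.
\end{itemize}

\subsection*{A reduction}
It is enough to construct, for each $\delta>0$, a smooth metric $h'$ on
$V$ such that
\begin{equation}\label{eq:goal}
\Theta_\theta(h')(v)\ge2c|v|^2-p(u)|\gamma(v)|^2\quad\text{on }X-C.
\end{equation}
Here $p\ge0$ is to be a bounded piecewise continuous function on $\R$,
which is a constant multiple of $e^u$ for $u\ll0$, vanishes for $u\gg0$,
and satisfies $\int p<\delta$. Indeed, after increasing $p$ slightly we
can assume that it is smooth. Let $\chi''=p$, with $\chi=p$ for $u\ll0$.
Then $0\le\chi'<\delta$, the function $\chi(u)$ is smooth on $X$, and
$$i\partial\bar\partial\chi(u)=p(u)\,i\gamma\wedge\bar\gamma-\chi'(u)\tau.$$
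If $\delta$ is small, it follows that
$\Theta_\theta(e^{-\chi(u)}h')\ge c|v|^2$ off $C$, and hence everywhere.

\subsection*{The cap}
Near $C$, split $E=M\oplus Q$ smoothly. The operator $\bar\partial$ then
has an off diagonal entry $\beta$, which is a $(0,1)$-form with values in
$\Hom(Q,M)$. The bundle $V$ is $M(C)\oplus Q$ with off diagonal entry
$s\beta$. For $0<a\le1$, let $g_a=ah_M\oplus h_Q$. This is a metric on $E$
near $C$, whose curvature differs from $\Theta(h_M)\oplus\Theta(h_Q)$ by
$O(\sqrt a)$.

Let $\psi_0$ be a smooth convex function with $\psi_0(x)=x$ for $x\ge0$
and $\psi_0(x)=-1$ for $x\le-2$. Given $u_0\ll0$, put
$\psi=u_0+\psi_0(u-u_0)$. On $\{u\le u_0\}$ define
$$h'=ae^{-\psi}h_{M(C)}\oplus h_Q,$$
where $h_{M(C)}$ is the product metric. This is a smooth metric on $V$,
and it is continued smoothly by $g_a$ on $u\ge u_0$. The two summands have
curvatures
$$\Theta(h_M)+(1-\psi_0')\tau+\psi_0''\,i\gamma\wedge\bar\gamma
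\qquad\text{and}\qquad\Theta(h_Q),$$
where $0\le\psi_0'\le1$ and $\psi_0''\ge0$. The remaining terms of
$\Theta(h')$ are those quadratic in $s\beta$, together with the covariant
derivative
$$(1-\psi_0')\,D's\wedge\beta+sD'\beta$$
of $s\beta$ and its adjoint. Passing to the metric $h'$ multiplies the
norms of $s\beta$ and of this derivative by $\sqrt a\,e^{-\psi/2}$. Since
$\psi\ge\max(u,u_0-1)$, the remaining terms are bounded by
$K_1\sqrt a\,(|v|^2+e^{-u_0}\nu(v))$, with $K_1$ independent of $a$ and
$u_0$.

Now fix $a$ so small that $K_1\sqrt a<\min(c,\delta/3)$ and
$\Theta_\theta(g_a)\ge4c|v|^2$ along $C$. Apply $(*)$ to
$\Theta_\theta(h_Q)$ and to $\Theta_\theta(h_M)+y\tau$ for $0\le y\le1$.
We obtain a constant $K$ such that, for all $u_0\ll0$,
\begin{equation}\label{eq:cap}
\Theta_\theta(h')(v)\ge2c|v|^2-(K+K_1\sqrt a\,e^{-u_0})\,e^u|\gamma(v)|^2
\quad\text{on }\{u\le u_0\}.
\end{equation}

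\subsection*{The neck}
For $0\le x\le1$, let $h_x$ be the metric on $E$ near $C$ which is dual to
$(1-x)g_a^*+xh^*$. It is the quotient of $g_a\oplus h$ under
$(e,e')\mapsto\sqrt{1-x}\,e+\sqrt x\,e'$. Therefore
$\Theta_\theta(h_x)\ge4c|v|^2$ along $C$. By $(*)$, after increasing $K$,
we have $\Theta_\theta(h_x)\ge3c|v|^2-K\nu(v)$ on $\{u\le u_1\}$ for all
$x$, provided that $u_1\ll0$. Fix such a $u_1$ with $Ke^{u_1}<\delta/3$.

Let $u_0=u_1-R$ with $R$ large. Let $\rho:[0,1]\to[0,1]$ be smooth, equal
to $0$ near $0$ and to $1$ near $1$. On $\{u_0\le u\le u_1\}$, define
$h'=h_x$ with $x=\rho((u-u_0)/R)$. On $\{u\ge u_1\}$, define $h'=h$.
Together with the cap, this gives a smooth metric on $V$. In the neck,
$$\partial x=R^{-1}\rho'\gamma,\qquad
i\partial\bar\partial x=R^{-2}\rho''\,i\gamma\wedge\bar\gamma
-R^{-1}\rho'\tau.$$
By the chain rule, $\Theta(h')$ differs from the curvature of $h_x$,
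computed with $x$ held fixed, by at most
$$K_2\left(R^{-1}|v|^2+R^{-1}|v||\gamma(v)|+R^{-2}|\gamma(v)|^2\right).$$
For large $R$ this is at most $c|v|^2+K_3R^{-2}|\gamma(v)|^2$. Here $K_2$
and $K_3$ are independent of $R$. So we can also assume that
$K_3/R<\delta/3$.

Combining this with (\ref{eq:cap}), we see that (\ref{eq:goal}) holds with
$$p(u)=\begin{cases}
(K+K_1\sqrt a\,e^{-u_0})e^u & u\le u_0,\\
Ke^u+K_3R^{-2} & u_0<u\le u_1,\\
0 & u>u_1.
\end{cases}$$
Since $\int p=Ke^{u_1}+K_1\sqrt a+K_3/R<\delta$, the lemma is proved. \qed

%%%%%%%%%%%%%%%%%%%

\end{document}
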